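\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title[Proper actions of random groups]{A criterion for proper actions on uniformly convex spaces with application to random groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $l\ge 3$ and $d<\frac12$ we construct one uniformly convex Banach space on which a random group with relators of length $l$ at density $d$ acts properly by affine isometries, with probability tending to $1$ as the number of generators grows. Triangular random groups above density $\frac13$ are known to have fixed points on every given uniformly curved space. Hence that theorem, and the spectral criteria behind it, do not extend to all uniformly convex spaces. The result follows from a criterion for hyperbolic groups in which no constant depends on the number of generators.
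\end{abstract}

\maketitle

\section{Introduction}

A group has property $(F\B)$, for a Banach space $\B$, when each of its affine isometric actions on $\B$ fixes a point \cite{BFGM}. At the other extreme, such an action is \emph{proper} when $\|g.0\|\to\infty$ as $g$ leaves finite sets. Higher rank lattices have $(F\B)$ for every uniformly convex $\B$ \cite{Laf,OppSL,LS2}. An infinite hyperbolic group never does, because it acts properly on an $L^p$ space for large $p$ \cite{Yu,Nica,Bou}. The exponent $p$ depends on the group, however. This leaves room for a \emph{random} hyperbolic group to have fixed points on any uniformly convex space chosen in advance.

Such theorems have been proved for larger and larger classes of spaces. Dru\c{t}u and Mackay \cite{DM} treated $L^p$ spaces. De Laat and de la Salle \cite{LS} treated Pisier's uniformly curved spaces in the triangular model, and Oppenheim \cite{Opp} did so in the Gromov density model, by means of a Banach version of \.Zuk's criterion. Recent work reaches lower densities and the square model \cite{Opp26,OO}. All these proofs transfer a spectral gap from scalar to vector valued functions, which is what uniform curvature permits. They leave open the case of a general uniformly convex space.

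We settle this case, in the negative, for random groups with relators of fixed length. We first prove a criterion under which a whole class of hyperbolic groups acts properly on the same uniformly convex space (Theorem \ref{thm:criterion}). We then verify it for random groups at every density below $\frac12$ (Theorem \ref{thm:random}).

\subsection{A criterion for proper actions on uniformly convex spaces}

The known proper actions of hyperbolic groups depend quantitatively on the size of balls in the Cayley graph. This is so for the isometric actions on $L^p$ mentioned above. The uniformly Lipschitz actions of \cite{Nis,GZ} can be made isometric by renorming, but the resulting modulus of convexity again depends on the group. We replace the bound on balls by a bound on convex hulls.

\begin{definition}
Let $C,Q,N$ be positive integers. A connected graph $X$ has \emph{$(C,Q,N)$-hulls} if every connected subgraph with $n\le N$ edges lies in a connected subgraph $Y$ with at most $Cn$ edges and the following property. For every assignment $\omega$ of lengths in $\{Q,Q+1\}$ to the edges of $X$, every $\omega$-geodesic between two vertices of $Y$ lies in $Y$.
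\end{definition}

\begin{theorem}\label{thm:criterion}
For all $\delta,C,Q$ there are an integer $N$ and a uniformly convex, uniformly smooth Banach space $\B$ with the following property. Every finitely generated group that has a $\delta$-hyperbolic Cayley graph with $(C,Q,N)$-hulls acts properly on $\B$ by affine isometries.
\end{theorem}

Here is the plan of the proof. We factor the kernel $\one[d(x,y)\le R]$ through a super-reflexive space, equivariantly and at a cost exponential in $R$. Small hulls imply that intersections of balls of a given radius form only short chains. A combination of indicators of balls can therefore be expanded in a triangular basis adapted to its coefficients, and a change of basis causes only a small error. The resulting space resembles an infinitely iterated twisted sum \cite{ELP,KP}. The main difficulty is that adding two vectors creates many new intersections. We need an invariant, uniformly convex lattice norm that can pay for them, and we define it through an entropy functional, in the spirit of the indicator functions of \cite{Ka92}. Finally, we construct a cocycle whose values decay exponentially, and use interpolation to absorb the exponential cost.

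Several ingredients have predecessors. The cocycle is a double difference of distances, as in \cite{Nica}. Its decay plays the role of Mineyev's bicombing \cite{Min} in \cite{Yu}, and comes from the coalescence of geodesics in a random metric, which was studied by Basu and Mj \cite{BM}. Our finiteness lemmas are analogues of Bowditch's for tight geodesics \cite{Bow}.

\subsection{Proper actions of random groups}

\begin{definition}
A random group in $\mathcal D(k,l,d)$ has $k$ generators and a uniformly chosen set of $\lfloor(2k-1)^{dl}\rfloor$ cyclically reduced relators of length $l$. In this paper $l$ and $d$ are fixed, and \emph{asymptotically almost surely} (a.a.s.) means with probability tending to $1$ as $k\to\infty$.
\end{definition}

The case $l=3$ is \.Zuk's triangular model, and $l=4$ is the square model. For $d<\frac12$ these groups are a.a.s.\ infinite and hyperbolic \cite{Zuk,ARD}.

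\begin{theorem}\label{thm:random}
For every $l\ge3$ and $0<d<\frac12$ there is a uniformly convex, uniformly smooth Banach space $\B(l,d)$ on which a random group in $\mathcal D(k,l,d)$ a.a.s.\ acts properly by affine isometries.
\end{theorem}

Comparing this with the theorem of de Laat and de la Salle \cite{LS} gives:

\begin{corollary}\label{cor:main}
Let $\frac13<d<\frac12$. A random group in $\mathcal D(k,3,d)$ a.a.s.\ has property $(F\B)$ for any given uniformly curved space $\B$, and a.a.s.\ fails it for the uniformly convex space $\B(3,d)$.
\end{corollary}

In particular $\B(3,d)$ is not uniformly curved; compare \cite[Problem 2.4]{Pi10}. The same construction shows that no bound on the second eigenvalue of the links implies $(F\B)$ for this kind of space (Remark \ref{rem:binomial}).

\begin{remark}
Our space depends on $l$. We do not settle the regime of \cite{Opp,Opp26} in which $k$ is fixed and $l\to\infty$. The results here do show that the reduction to triangular groups used in \cite{Opp} cannot give all uniformly convex spaces in that regime.
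\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} collects the analytic and geometric tools. Section \ref{sec:lattice} constructs the lattice norm. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and Theorem \ref{thm:random} in Section \ref{sec:random}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Super-reflexive spaces}

Banach spaces are real. For $f:\{\pm1\}^n\to\B$, let $D_1f,\dots,D_nf$ be the martingale differences of $f$ with respect to the coordinate filtration. We consider the condition that, for all such $f$,
\begin{equation}\label{eq:mart}
\sum_{j=1}^n\E\|D_jf\|^q\le 8^{-q}\,n\,\E\|f\|^q .
\end{equation}
For fixed $n$ and $q$ it passes to completions, quotients, $\ell^q$-sums and $L^q$-averages of seminorms. We use the following known results.

\begin{enumerate}
\item[(B1)] A Banach space satisfying \eqref{eq:mart} is super-reflexive. Otherwise its unit ball would contain a martingale of length $n$ with all differences of norm at least $\frac14$ \cite{Ja}.
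\item[(B2)] Let $2\le q<\infty$. A Banach lattice that is $2$-convex and $q$-concave with constants $1$ has type $2$ and satisfies $\sum_j\E\|D_jf\|^q\le C_q\E\|f\|^q$ for all $n$. The constants depend only on $q$ (\cite[Theorem 1.f.1]{LT} and \cite{Pi75}).
\item[(B3)] If $\B_1$ is super-reflexive and $0<\theta<1$, the real interpolation space $(\B_0,\B_1)_{\theta,2}$ is super-reflexive \cite{Be}.
\item[(B4)] A super-reflexive space has an equivalent uniformly convex, uniformly smooth norm that is invariant under all its linear isometries \cite[Proposition 2.3]{BFGM}.
\item[(B5)] (Aoki--Rolewicz) A quasi-norm $[\cdot]$ satisfies $[\sum f_i]^\alpha\le4\sum[f_i]^\alpha$ for some $\alpha>0$ that depends only on its constant.
\end{enumerate}

\subsection{Entropy}

Random variables inside an entropy take finitely many values. We write $H$ for Shannon entropy, with natural logarithms, and $I$ for mutual information. If $\ell\ge0$ takes values in $\tau\Z$, then
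\begin{equation}\label{eq:gibbs}
H(\ell)\le\tfrac12\E\ell+\log\textstyle\sum_{i\ge0}e^{-i\tau/2}.
\end{equation}
If $F$ is a functional of the law of $\Phi$, then $F(\Phi\mid J)$ denotes the average of $F$ over the conditional laws of $\Phi$ given $J$.

\subsection{Hyperbolic graphs with linear hulls}\label{sub:hulls}

Until the end of \S\ref{sub:factor}, $X$ is a connected locally finite graph with edges of length $1$, and points of $X$ are vertices. Write $(x\cdot y)_w$ for the Gromov product. We assume that $X$ is hyperbolic, and choose an integer $\delta\ge1$ such that triangles are $\delta$-slim and
\[
(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta,\qquad d(w,[x,y])\le(x\cdot y)_w+\delta .
\]
We also assume that $X$ has \emph{linear hulls}: every connected subgraph with $n\le N$ edges lies in a subgraph with at most $Cn$ edges that contains all geodesics between its vertices.

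We fix one further integer $r_*\ge1$. A \emph{constant} is a number depending only on $\delta$, $C$ and $r_*$, and $O(\cdot)$ and the word ``bounded'' refer to constants. The lemmas below are used for finitely many constant radii $\rho$, and we take $N$ large enough for all of them.

\begin{lemma}\label{lem:cut}
Let $L_0(\rho)=4(C+1)\rho$. If $d(a,b)=L_0(\rho)$, there is a bounded set $W$ of vertices, at bounded distance from $a$, that meets every geodesic from $B(a,\rho)$ to $B(b,\rho)$.
\end{lemma}

\begin{proof}
Write $L_0=L_0(\rho)$ and take $n\le 2C+1$ pairwise disjoint geodesics of this kind. Join their endpoints to $a$ and $b$, and join $a$ to $b$. The hull of this graph contains all $n$ geodesics, so $n(L_0-2\rho)\le C(L_0+2n\rho)$. Hence $n\le2C$. Let $W$ be the union of a maximal disjoint family.
\end{proof}

An \emph{$L$-descent} from $x$ towards $o$ is a vertex reached from $x$ by $L$ steps along a geodesic to $o$. The walk stops at $o$ if it arrives earlier.

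\begin{lemma}\label{lem:descent}
There is a constant $L_1(\rho)\ge\rho$ such that, for all $a$ and $o$, the number of $L_1(\rho)$-descents from $B(a,\rho)$ towards $o$ is bounded.
\end{lemma}

\begin{proof}
Put $\rho'=\rho+\delta$, $L_0=L_0(\rho')$ and $L_1=L_0+2\rho'$. If $d(a,o)<L_0$, the only descent is $o$. Otherwise, each geodesic from $B(a,\rho)$ to $o$ passes within $\rho'$ of every vertex of $[a,o]$. By Lemma \ref{lem:cut}, all these geodesics meet one bounded set $W$ during their first $L_1$ steps. After that they meet a second bounded set $W'$, at bounded distance from $a$. It is obtained from the vertices of $[a,o]$ at distances $L_1+2\rho'$ and $L_1+2\rho'+L_0$ from $a$, or is $\{o\}$ if $[a,o]$ is too short. So every descent lies in the hull of a bounded connected subgraph containing $W\cup W'$.
\end{proof}

\subsection{Maxima of distance functions}\label{sub:max}

Call $d(u,\cdot)+\alpha$, with $u\in X$ and $\alpha\in\Z$, an \emph{elementary} function. Let $\PP_1$ be the set of maxima of finitely many elementary functions. Put $\Delta_0=6\delta+2$.

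\begin{lemma}\label{lem:cone}
If $\phi\in\PP_1$ attains its minimum $m$ at $c$, then
\[
m+d(c,\cdot)-\Delta_0\le\phi\le m+d(c,\cdot).
\]
\end{lemma}

\begin{proof}
The upper bound holds because $\phi$ is $1$-Lipschitz. Let $t=2\delta+1$. For the lower bound at $x$ we may assume $d(c,x)>t$. Let $y\in[c,x]$ be at distance $t$ from $c$, and choose an elementary $f=d(u,\cdot)+\alpha\le\phi$ with $f(y)=\phi(y)$. Then $f(y)\ge m\ge f(c)$, so $(u\cdot y)_c\le t/2$ and $f(c)\ge m-t$. Since $(x\cdot y)_c=t$, hyperbolicity gives $(u\cdot x)_c\le t/2+\delta$. Thus
\[
\phi(x)\ge f(x)=f(c)+d(c,x)-2(u\cdot x)_c\ge m+d(c,x)-2t-2\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ladder}
There is a constant $k_0$ with the following property. Suppose that elementary functions $f_1,\dots,f_n$, vertices $c,z_1,\dots,z_n$ and an integer $m$ satisfy
\[
f_i(c)\le m,\qquad f_i(z_i)\ge m+d(c,z_i)-\Delta_0,\qquad f_j(z_i)<f_i(z_i)\quad(j<i).
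\]
Then $n<k_0$.
\end{lemma}

\begin{proof}
Write $f_i=d(u_i,\cdot)+\alpha_i$. The first two conditions give $f_i(c)\ge m-\Delta_0$ and $(u_i\cdot z_i)_c\le\Delta_0/2$. Colour a pair $j<i$ \emph{far} if $(u_j\cdot z_i)_c>\Delta_0+2\delta$. Otherwise colour it by $f_j(z_i)-d(c,z_i)-m$, which is bounded. If all pairs in a triple $j<i<i'$ were far, hyperbolicity along $u_i,z_{i'},u_j,z_i$ would give $(u_i\cdot z_i)_c>\Delta_0$. By Ramsey's theorem we may therefore assume that all pairs have the same colour, which is not far.

Choose geodesics $\gamma_{ji}$ from $u_j$ to $z_i$ for $j<i$. They all pass at bounded distance from $c$. By Lemma \ref{lem:cut} there are bounded sets $U_j$ and $V_i$, at bounded distance from $c$, such that $\gamma_{ji}$ has a subpath from $U_j$ to $V_i$. (If $u_j$ is close to $c$, take $U_j=\{u_j\}$, and likewise for $z_i$.) Pass to a subsequence, of large constant length $n'$, on which these subpaths have a common length. By the canonical Ramsey theorem \cite{ER}, we may also assume that for each $p$ the $p$-th vertex of the subpath is of one of four types. It is constant, an injective function of $j$, an injective function of $i$, or an injective function of $(j,i)$.

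All the subpaths lie in a hull with $O(n')$ edges, so the fourth type does not occur. For the same reason, a vertex of the second type is never followed by one of the third. The first vertex lies in $U_j$, so it is not of the third type. Likewise the last vertex is not of the second type. Hence some vertex is constant.

In particular $\gamma_{ji}$ and $\gamma_{ii'}$ meet, for $j<i<i'$. Exchanging their final parts gives
\[
f_i(z_i)+f_j(z_{i'})\le f_j(z_i)+f_i(z_{i'}).
\]
Equality of colours gives $f_j(z_{i'})=f_i(z_{i'})$. So $f_i(z_i)\le f_j(z_i)$, a contradiction.
\end{proof}

Lemmas \ref{lem:cone} and \ref{lem:ladder} have two consequences. First, a chain $\phi_0<\dots<\phi_n$ in $\PP_1$ with constant minimum has $n<k_0$. To see this, let $c$ minimize $\phi_n$, choose $z_i$ with $\phi_i(z_i)>\phi_{i-1}(z_i)$, and choose an elementary $f_i\le\phi_i$ that agrees with $\phi_i$ at $z_i$. Second, call a finite family \emph{irredundant} if removing any member changes its maximum. An irredundant family in $\PP_1$ has fewer than $k_0$ members: take for $z_i$ a point where the $i$-th member exceeds all the others.

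For $\phi\in\PP_1$, let $\operatorname{rk}\phi$ be the largest $n$ for which there is such a chain with $\phi_n=\phi$. Put $h_1(\phi)=\min\phi+\operatorname{rk}\phi/k_0$.

Our cocycle will involve two evaluation points, so we work with pairs:
\[
\PP=\{\phi=(\phi^1,\phi^2)\in\PP_1^2:\ \|\phi^1-\phi^2\|_\infty\le r_*\}.
\]
The order, the join $\vee$ and the sup norm are taken componentwise. We abbreviate $\phi^1(x)$ to $\phi(x)$. Let $m(\phi)=\min\phi^1$, let $c(\phi)$ be a minimizer of $\phi^1$, and define the \emph{height}
\[
h(\phi)=\tfrac12\big(h_1(\phi^1)+h_1(\phi^2)\big).
\]
Put $\nu=2k_0$, $\tau=1/\nu$ and $\Delta=\Delta_0+r_*+1$. Heights lie in $\tau\Z$, and $\phi<\psi$ implies $h(\psi)\ge h(\phi)+\tau$. Irredundant families in $\PP$ have at most $\nu$ members. Moreover
\begin{equation}\label{eq:cone}
|\phi^i(x)-m(\phi)-d(c(\phi),x)|\le\Delta,\qquad |h(\phi)-m(\phi)|\le\Delta .
\end{equation}

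A \emph{part} of $\phi$ is a member $A$ of an irredundant family with join $\phi$. Its \emph{depth} is $j=h(\phi)-h(A)$. We have $A\le\phi$, with equality at some point in some component. With $u=c(A)$ and $c=c(\phi)$, \eqref{eq:cone} therefore gives
\begin{equation}\label{eq:part}
\begin{gathered}
|d(u,c)-m(\phi)+m(A)|\le2\Delta,\qquad \|\phi-A\|_\infty\le2j+8\Delta,\\
A(o)=\phi(o)\ \Longrightarrow\ (u\cdot o)_c\le2\Delta .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:trace}
There is a constant $L_2(\rho)$ with the following property. Let $a\in X$, $m\in\Z$ and $\psi\in\PP$ satisfy $m(\psi)\ge m+L_2(\rho)$. Then $\phi\vee\psi$ takes a bounded number of values as $\phi$ ranges over the elements of $\PP$ with $\phi(a)=m$ and $(c(\phi)\cdot c(\psi))_a\le\rho$.
\end{lemma}

\begin{proof}
Let $e=c(\psi)$, let $L_2$ be large, and let $Y=\{y:(y\cdot e)_a\ge L_2-2\Delta\}$. If $\phi^i(y)>\psi^i(y)$, then $d(a,y)-d(e,y)\ge L_2-2\Delta$, and so $y\in Y$. It suffices to bound the number of restrictions $\phi^i|_Y$, and we may assume $Y\neq\emptyset$.

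For $y\in Y$, hyperbolicity gives $(c(\phi)\cdot y)_a\le\rho+\delta$. Hence $\phi^i(y)\ge\phi^i(a)+d(a,y)-\rho_1$, where $\rho_1=2(\rho+\delta+\Delta)$. Call an elementary function $f=d(u,\cdot)+\alpha\le\phi^i$ \emph{active} if it agrees with $\phi^i$ at some $y\in Y$. Then $|f(a)-\phi^i(a)|\le\rho_1$ and $(u\cdot y)_a\le\rho_1/2$. It follows that $(u\cdot y')_a\le\rho_1/2+\delta$ for all $y'\in Y$.

So there is $\rho_2$, independent of $L_2$, such that every geodesic from $u$ to $Y$ passes within $\rho_2$ of $a$ and within $\rho_2$ of the vertex of $[a,e]$ at distance $L_0(\rho_2)$ from $a$. With $W$ as in Lemma \ref{lem:cut}, we get $f=\min_{w\in W}(f(w)+d(w,\cdot))$ on $Y$. The vector $(f(w)-m)_{w\in W}$ ranges over a bounded set, so there are boundedly many possible $f|_Y$. Finally, $\phi^i|_Y$ is the maximum of some of them.
\end{proof}

\section{An invariant lattice norm}\label{sec:lattice}

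A \emph{weight} is a finitely supported function $w:\PP\to[0,\infty)$. Given $\kappa\in(0,1)$, its \emph{priority} is $p_w(\phi)=\kappa^{-h(\phi)}w(\phi)$. We call $w$ \emph{closed} if
\[
p_w(\phi\vee\psi)\ge\min\{p_w(\phi),p_w(\psi)\}\qquad\text{for all }\phi,\psi .
\]
Every weight $w$ has a least closed majorant $\bar w$. Its priority at $\phi$ is the maximum of $\min_ip_w(A_i)$ over all families $(A_i)$ with join $\phi$.

\begin{theorem}\label{thm:lattice}
There are constants $q\ge2$, $\kappa\in(0,1)$ and $K$, and a lattice norm $\Lambda$ on the finitely supported functions on $\PP$, such that:
\begin{enumerate}
\item $\Lambda$ is $2$-convex and $q$-concave with constants $1$;
\item $K^{-1}\|w\|_\infty\le\Lambda(w)\le K\|w\|_1$;
\item $\Lambda(\bar w)\le K\Lambda(w)$ for every weight $w$.
\end{enumerate}
The norm is preserved by isomorphisms of graphs.
\end{theorem}

We fix constants in the following order; their roles will appear in the proof.
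\begin{gather*}
s_0=L_1(10\Delta),\quad n_1=s_0+1,\quad s_1=n_1+L_1(15\Delta),\quad R_0=4(s_1+\Delta),\\
j_0=L_2(s_1)+3R_0,\quad T=j_0/\tau,\quad R_t=R_0+3j_0t\quad(0\le t\le T),\\
r=s_1+L_1(10j_0)+L_1(2R_T+\Delta),\quad C_1=r+1+7\Delta .
\end{gather*}
Choose $\varepsilon\in(0,1)$ with $\varepsilon e^{C_1}\le(1-\varepsilon)(1-e^{-\tau})$. Define $a_0,\dots,a_T>0$ by
\begin{equation}\label{eq:a}
a_{t+1}=\frac{2\nu}{\varepsilon}\,a_t,\qquad\sum_{t=0}^Ta_t=\frac{\varepsilon}{40\nu}.
\end{equation}

Let $\Phi$ be a random element of $\PP$. We attach two kinds of entropy to it. The first kind is local. For $0\le t\le T$, let
\[
F_t(\Phi)=\sup H(\Phi\vee\Psi\mid\Psi),
\]
where the supremum is over random $\Psi\in\PP$, coupled with $\Phi$, such that
\[
\|\Phi-\Psi\|_\infty\le R_t,\qquad h(\Psi)-h(\Phi)\ge t\tau-R_0 .
\]
The choice $\Psi=\Phi+\lceil t\tau\rceil$ is allowed, so $0\le F_t(\Phi)\le H(\Phi)$.

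The second kind measures the position of $\Phi$. A \emph{witness} for a pair $(\phi,o)\in\PP\times X$ is a triple $(y,y',\ell)$. Here $y'$ is an $s_0$-descent from $y$ towards $o$, the \emph{level} $\ell\ge0$ lies in $\tau\Z$, and either $y=o$ or
\begin{equation}\label{eq:witness}
\phi(o)-\phi(y)\ge d(o,y)-2\Delta,\qquad \ell=\phi(o)-h(\phi)-d(o,y)+2\Delta .
\end{equation}
Its \emph{mark} is $Y=(y',\phi(o))$. For a random vertex $O$ coupled with $\Phi$, and real $s\ge0$, let
\[
g_s(\Phi,O)=\sup\big(H(Y\mid O)-\E\ell\big),
\]
where the supremum is over random witnesses for $(\Phi,O)$ with $\ell\ge s$. This is nonincreasing in $s$. Put
\begin{gather*}
G(\Phi)=\sup_O\int_0^\infty e^{-s}g_s(\Phi,O)\,ds,\qquad
\EE(\Phi)=a_0H(\Phi)+\sum_{t=0}^Ta_tF_t(\Phi)+\tfrac14G(\Phi),\\
\Lambda(w)=\sup_\Phi\exp\big(\E\log|w(\Phi)|+\EE(\Phi)\big).
\end{gather*}
These definitions involve no choices, so $\Lambda$ is preserved by isomorphisms.

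For the estimates only, fix a vertex $o_0$ and a map $\pi:X\to X$ that fixes $o_0$ and sends every other vertex to a neighbour closer to $o_0$. The \emph{$\pi$-path} of $x$ is $x,\pi x,\pi^2x,\dots$. Let
\[
Z_n(\phi)=\big(\pi^nc(\phi),\,\phi(o_0)\big),\qquad z_n(\Phi)=H(Z_n(\Phi)).
\]
Since $Z_n$ determines $Z_{n+1}$, the sequence $z_n$ is nonincreasing.

\begin{lemma}\label{lem:g}
For all $\Phi$, $O$, $s$ and $n$:
\begin{enumerate}
\item $g_s(\Phi,o_0)\ge z_{\lceil s\rceil+s_0}(\Phi)-s-O(1)$;
\item $-s-1\le g_s(\Phi,O)\le H(\Phi)+O(1)$;
\item $g_s(\Phi,O)\le z_n(\Phi)+O(1)$ if $s\ge n+7\Delta$;
\item $g_0(\Phi,O)\le z_n(\Phi)+O(n+1)$ if $(o_0\cdot O)_{c(\Phi)}\le3\Delta$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=c(\phi)$ and $n'=\lceil s\rceil$. If $d(c,o_0)\ge n'$, then $y=\pi^{n'}c$ satisfies \eqref{eq:witness} for $o=o_0$, with $n'\le\ell\le n'+3\Delta$. Otherwise take $y=o_0$ and $\ell=n'$. In both cases we can take the mark to be $Z_{n'+s_0}(\phi)$. This proves (1). The lower bound in (2) comes from $y=O$.

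For the upper bounds we count marks. By \eqref{eq:cone}, condition \eqref{eq:witness} implies that $y$ is within $3\Delta$ of any geodesic $[c,o]$ and that $|d(c,y)-\ell|\le3\Delta$. So, given $\phi$, $o$ and $\ell$, the vertex $y$ is $o$ or lies in one of $O(1)$ balls of radius $10\Delta$. By Lemma \ref{lem:descent} there are $O(1)$ marks. Together with \eqref{eq:gibbs}, this proves (2).

Now suppose that only $Z_n(\phi)$, $o$ and $\ell$ are given, and let $v=\pi^nc$. Then $\phi(o)$ has $O(n+1)$ possible values, and $d(v,y)=O(\ell+n+1)$ unless $y=o$.

In case (3), slimness puts $y$ within $4\Delta$ of the $\pi$-path of $c$ or of a fixed geodesic $[o_0,o]$. In the first event $y$ is within $4\Delta$ of $\pi^ic$ with $|i-\ell|\le7\Delta$. Thus $i\ge n$, and $\pi^ic$ is determined by $v$ and $i$. In case (4), $y$ is within $10\Delta$ of $[o_0,o]$. In both cases $y$ lies in one of $O(\ell+n+1)$ balls of radius $10\Delta$, so there are $O((\ell+n+1)^2)$ marks. By \eqref{eq:gibbs},
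\[
H(Y\mid O)\le z_n(\Phi)+H(\ell)+2\,\E\log(\ell+n+1)+O(1).
\]
This is at most $z_n(\Phi)+\E\ell+O(1)$ in case (3), where $n\le\ell$. In case (4) it is at most $z_n(\Phi)+\E\ell+O(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}, parts (1) and (2)]
Let $J$ be any random variable coupled with $\Phi$. Each of $F=F_t$ and $F=G$ satisfies
\[
F(\Phi\mid J)\le F(\Phi)\le F(\Phi\mid J)+I(\Phi;J).
\]
For the first inequality, combine nearly optimal couplings for the conditional laws, and use that conditioning reduces entropy. For the second, make $J$ conditionally independent of the auxiliary variables given $\Phi$. Then, for instance,
\[
H(Y\mid O)-H(Y\mid O,J)=I(Y;J\mid O)\le I(\Phi;J).
\]
With $q=1/a_0$ we obtain
\begin{equation}\label{eq:two}
\tfrac1qI(\Phi;J)\le\EE(\Phi)-\EE(\Phi\mid J)\le\tfrac12I(\Phi;J).
\end{equation}

Let $w_i\ge0$. For any coupling of $\Phi$ with an index $J$, and any $p>0$,
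\[
\E\log\textstyle\sum_iw_i(\Phi)^p\ \ge\ p\,\E\log w_J(\Phi)+H(J\mid\Phi).
\]
Equality holds when the conditional law of $J$ given $\Phi$ is proportional to $w_i(\Phi)^p$. Take this $J$ with $p=2$. By \eqref{eq:two},
\[
\E\log\textstyle\sum_iw_i(\Phi)^2+2\EE(\Phi)\le2\,\E\log\Lambda(w_J)+H(J)\le\log\sum_i\Lambda(w_i)^2 .
\]
This is $2$-convexity, and it implies the triangle inequality.

Next let $J=i$ with probability proportional to $\Lambda(w_i)^q$, and given $J=i$ let $\Phi$ be nearly optimal for $w_i$. By \eqref{eq:two}, up to an arbitrarily small error,
\[
\E\log\textstyle\sum_iw_i(\Phi)^q+q\EE(\Phi)\ge q\,\E\log\Lambda(w_J)+H(J)=\log\sum_i\Lambda(w_i)^q .
\]
This is $q$-concavity. Finally, $|\EE(\Phi)|=O(1)$ for deterministic $\Phi$ by Lemma \ref{lem:g}(2), which gives part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}, part (3)]
Let $w'$ be the restriction of $\bar w$ to $\{\bar w>w\}$. It suffices to prove $\Lambda(w')=O(\Lambda(w))$. Each $\phi$ in the support of $w'$ is the join of at most $\nu$ parts $A<\phi$ such that
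\begin{equation}\label{eq:decay}
w'(\phi)\le\kappa^{j(A)}w(A)\qquad\text{for each part }A,
\end{equation}
where $j(A)$ is the depth. Fix such parts for each $\phi$.

Let $\Phi$ be a random element of the support of $w'$, let $O$ be coupled with it, and write $c=c(\Phi)$. Put $g_s=g_s(\Phi,O)$ and $\widehat G=\int_0^\infty e^{-s}g_s\,ds$. Let $\widehat\EE$ be $\EE(\Phi)$ with $G(\Phi)$ replaced by $\widehat G$. We must show that
\begin{equation}\label{eq:goal}
\E\log w'(\Phi)+\widehat\EE\le\log\Lambda(w)+O(1).
\end{equation}
The idea is that, up to a controlled error, a suitable average of the entropies $\EE(A)$ of the parts is at least $\widehat\EE$. None of the constants in $O(\cdot)$ below depends on $\kappa$.

\emph{Step 1: sorting the parts.} Call a part $A$ \emph{near} if $j(A)\le j_0$. Otherwise call it \emph{behind} if $(c(A)\cdot o_0)_c<j_0$, and \emph{ahead} if not. Choose parts $A^0$ and $A^*$ with $A^0(o_0)=\Phi(o_0)$ and $A^*(O)=\Phi(O)$.

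The number of parts, their classes, and the indices of $A^0$ and $A^*$ form a variable with $O(1)$ values. Conditioning on it lowers $\widehat\EE$ by at most $O(1)$. So we may assume that these data are constant. Each part is then a random element of $\PP$.

Let $\UU$ be the set of near and behind parts. By \eqref{eq:part}, $A^0\in\UU$ and $c$ is within $3\Delta$ of the $\pi$-path of $c(A^0)$. For every $A\in\UU$, the vertex $c$ is within $2j_0$ of the $\pi$-path of $c(A)$. We write $\err$ for any quantity that is $O(1+\sum_{A\in\UU}\E j(A))$.

Suppose that $A\in\UU$ and that $c$ is within $\rho\ge\delta$ of $\pi^ic(A)$. Then $i=O(1+j(A))$, and $\pi^nc$ is within $5\rho$ of $\pi^{n+i}c(A)$ for every $n$. Also $0\le\Phi(o_0)-A(o_0)\le 2j(A)+8\Delta$. Lemma \ref{lem:descent} and \eqref{eq:gibbs} give, uniformly in $n$,
\begin{equation}\label{eq:transfer}
H\big(Z_{n+L}(\Phi)\mid Z_n(A)\big)\le\err\qquad\text{whenever }L\ge L_1(5\rho).
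\end{equation}
Define
\[
\beta(A)=H\big(Z_{n_1}(A)\mid Z_r(\Phi)\big),\qquad\beta=\sum_{A\in\UU}\beta(A).
\]
Write $Z=Z_{s_1}(\Phi)$. Applying \eqref{eq:transfer} to $A^0$, with $\rho=3\Delta$, gives
\begin{equation}\label{eq:Z}
H(Z\mid Z_r(\Phi))\le\beta+\err .
\end{equation}

\emph{Step 2: the local entropies.} Let $v=\pi^{s_1}c$. Let $\psi_0\in\PP$ have both components equal to
\[
d(v,\cdot)+\Phi(o_0)-d(v,o_0)-2s_1-\Delta .
\]
It is a function of $Z$. By \eqref{eq:cone}, we have $\Phi-R_0\le\psi_0\le\Phi$ and $h(\psi_0)\ge h(\Phi)-R_0$. Hence $\psi_0$ is allowed in the definition of $F_0$, and $H(\Phi\mid Z)\le F_0(\Phi)$. With \eqref{eq:transfer} and \eqref{eq:Z}, every $A\in\UU$ therefore satisfies
\begin{equation}\label{eq:H}
H(A)\ge z_r(\Phi)-\err\ge H(\Phi)-F_0(\Phi)-\beta-\err .
\end{equation}

If $A$ is behind, then $A\vee\psi_0$ has $O(1)$ possible values given $Z$ and $Z_{n_1}(A)$. Indeed, let $a=\pi^{n_1}c(A)$. The integer $A(a)$ has $O(1)$ possible values, and
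\[
m(\psi_0)-A(a)\ge j_0-2\Delta-R_0-n_1\ge L_2(s_1).
\]
So Lemma \ref{lem:trace} applies with $\rho=s_1$.

If $A$ is ahead, then $A\vee\psi_0$ has $O(1)$ possible values given $Z$. Indeed, let $a=\pi^{j_0}c$, which is a function of $Z$. Hyperbolicity gives $(c(A)\cdot a)_c\ge j_0-\delta$. Hence
\[
(c(A)\cdot v)_a\le(c(A)\cdot c)_a\le\delta,\qquad |A(a)-m(\Phi)+j_0|\le5\Delta ,
\]
and Lemma \ref{lem:trace} applies again.

Now let $\Psi$ be allowed in the definition of $F_t(\Phi)$. Then $d(c,c(\Psi))\le2R_T+\Delta$, so $H(Z_r(\Phi)\mid\Psi)=O(1)$ by Lemma \ref{lem:descent}. Since $\psi_0\le\Phi$,
\[
\Phi\vee\Psi=\Psi\vee\bigvee_{A\text{ near}}(A\vee\Psi)\vee\bigvee_{A\text{ not near}}(A\vee\psi_0).
\]
A near part has $\|A-\Phi\|_\infty\le3j_0$ and $h(A)\le h(\Phi)-\tau$. So for $t<T$ the same $\Psi$ is allowed in the definition of $F_{t+1}(A)$. Reveal $Z_r(\Phi)$, then $Z$, and then $Z_{n_1}(A)$ for the parts that are behind. This gives
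\begin{equation}\label{eq:F}
F_t(\Phi)\le2\beta+\sum_{A\text{ near}}F_{t+1}(A)+\err\qquad(t<T).
\end{equation}
For $t=T$ we have $m(\Psi)-\Phi(v)\ge j_0-R_0-2\Delta-s_1\ge L_2(s_1)$. By Lemma \ref{lem:trace} with $a=v$, the join $\Phi\vee\Psi$ has $O(1)$ possible values given $\Psi$ and $Z$. Thus
\begin{equation}\label{eq:FT}
F_T(\Phi)\le\beta+\err .
\end{equation}

\emph{Step 3: the entropy of position.} Put $\Theta=g_0-\widehat G\ge0$. Since $A^*\le\Phi$ and $A^*(O)=\Phi(O)$, every witness for $(\Phi,O)$ gives a witness for $(A^*,O)$. The mark is the same, and the level increases by $j(A^*)\ge\tau$. So $g_s(A^*,O)\ge g_{\max(s-\tau,0)}-\E j(A^*)$, and
\begin{equation}\label{eq:gain}
G(A^*)\ge\widehat G+(1-e^{-\tau})\Theta-\E j(A^*).
\end{equation}

Let $A\in\UU$. By \eqref{eq:transfer}, $z_{n_1}(A)\ge z_r(\Phi)+\beta(A)-\err$, and $z_{n+s_0}(A)\ge z_{n+r}(\Phi)-\err$ for all $n$. Lemma \ref{lem:g}(1) then gives
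\begin{equation}\label{eq:canonical}
G(A)\ge\int_0^\infty e^{-s}z_{\lceil s\rceil+r}(\Phi)\,ds+\tfrac12\beta(A)-\err .
\end{equation}
By Lemma \ref{lem:g}(3), $z_{\lceil s\rceil+r}(\Phi)\ge g_{s+C_1}-O(1)$. Since $g_s\le g_0$,
\[
\int_0^\infty e^{-s}g_{s+C_1}\,ds\ge e^{C_1}\big(\widehat G-(1-e^{-C_1})g_0\big)\ge\widehat G-e^{C_1}\Theta .
\]
Therefore
\begin{equation}\label{eq:loss}
G(A)\ge\widehat G-e^{C_1}\Theta+\tfrac12\beta(A)-\err\qquad(A\in\UU).
\end{equation}

We now choose a probability vector $(\theta_A)_{A\in\UU}$. If $A^*\in\UU$, give mass $1-\varepsilon$ to $A^*$ and spread a further mass $\varepsilon$ uniformly over $\UU$. By the choice of $\varepsilon$, the gain in \eqref{eq:gain} covers the loss in \eqref{eq:loss}.

If $A^*$ is ahead, then $(c(A^*)\cdot o_0)_c\ge j_0$, while $(c(A^*)\cdot O)_c\le2\Delta$ by \eqref{eq:part}. Hence $(o_0\cdot O)_c\le3\Delta$. By Lemma \ref{lem:g}(4), the integral in \eqref{eq:canonical} is at least $g_0-O(1)\ge\widehat G-O(1)$. In this case let $\theta$ be uniform.

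In both cases $\theta_A\ge\varepsilon/\nu$ for all $A\in\UU$, and
\begin{equation}\label{eq:G}
\sum_{A\in\UU}\theta_AG(A)\ge\widehat G+\frac{\varepsilon}{2\nu}\beta-\err .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:H} and \eqref{eq:G},
\[
\sum_{A\in\UU}\theta_A\EE(A)-\widehat\EE\ \ge\ \frac{\varepsilon}{8\nu}\beta+\frac\varepsilon\nu\sum_{A\text{ near}}\sum_{t=0}^Ta_tF_t(A)-a_0\beta-2\sum_{t=0}^Ta_tF_t(\Phi)-\err .
\]
By \eqref{eq:F}, \eqref{eq:FT} and \eqref{eq:a}, the right-hand side is at least $-\err$. Averaging the logarithm of \eqref{eq:decay} with the weights $\theta_A$ now gives
\[
\E\log w'(\Phi)+\widehat\EE\le\sum_{A\in\UU}\theta_A\big(\E\log w(A)+\EE(A)\big)-\frac\varepsilon\nu\log\frac1\kappa\sum_{A\in\UU}\E j(A)+\err .
\]
The first sum is at most $\log\Lambda(w)$. If $\kappa$ is a small enough constant, the other two terms add up to at most $O(1)$. This proves \eqref{eq:goal}.
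\end{proof}

\section{The criterion for proper actions}\label{sec:criterion}

\subsection{Factoring the order relation}\label{sub:factor}

For $\phi\in\PP$, define $x_\phi:\PP\to\mathbb R$ by $x_\phi(\psi)=\one[\phi\le\psi]$. For $S\subseteq\PP$, let $V(S)$ be the span of $\{x_\phi:\phi\in S\}$.

\begin{theorem}\label{thm:factor}
There are constants $n,q,K$ and $\lambda\in(0,1)$, and a norm on $V(\PP)$ that is preserved by isomorphisms of graphs, satisfies \eqref{eq:mart}, and obeys
\[
\|x_\phi\|\le K\lambda^{h(\phi)},\qquad|f(\psi)|\le K\lambda^{-h(\psi)}\|f\| .
\]
\end{theorem}

Let $\Lambda$, $q$ and $\kappa$ be as in Theorem \ref{thm:lattice}. We shall choose $\lambda$ much smaller than $\kappa$. Put
\[
\eta=2\sum_{i\ge1}(\lambda/\kappa)^{i\tau}.
\]

An \emph{ordered weight} is a closed weight $w$ together with a linear order on its support $S$. The order lists elements by decreasing priority, and elements of equal priority by decreasing height; remaining ties are broken arbitrarily. Every initial segment of $S$ is then closed under $\vee$.

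For an initial segment $S_0$ and $\psi\in\PP$, let $\psi_{S_0}$ be the join of the elements of $S_0$ that are $\le\psi$. If there are none, put $\psi_{S_0}=\bot$; we set $f(\bot)=0$ and $\bot_{S_0}=\bot$. Note that $f(\psi)=f(\psi_S)$ for $f\in V(S)$.

The \emph{parent} of $\phi\in S$ is $\phi^-=\phi_{S_0}$, where $S_0$ consists of the elements listed before $\phi$. It is $\bot$, or an earlier element with $\phi^-<\phi$. The \emph{chain} of $\psi$ consists of $\psi_S$ and its iterated parents, excluding $\bot$. Heights drop by at least $\tau$ at each step of a chain. The \emph{coordinates} of $f\in V(S)$ are
\[
f^w(\phi)=\lambda^{h(\phi)}\big(f(\phi)-f(\phi^-)\big)\quad(\phi\in S),\qquad f^w=0\text{ off }S.
\]
If $S_0$ is an initial segment and $\phi\in S\setminus S_0$, then $\phi_{S_0}=(\phi^-)_{S_0}$. By telescoping,
\begin{equation}\label{eq:chain}
f(\psi)-f(\psi_{S_0})=\sum_{\chi\in\operatorname{chain}(\psi)\setminus S_0}\lambda^{-h(\chi)}f^w(\chi).
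\end{equation}

\begin{lemma}\label{lem:compare}
Let $w,w'$ be ordered weights with $w\le Mw'$. If $f\in V(\operatorname{supp}w)$ and $|f^w|\le w$, then $|f^{w'}-f^w|\le\eta Mw'$.
\end{lemma}

\begin{proof}
Fix $\phi\in\operatorname{supp}w'$, and let $\phi'$ be its parent for $w'$. Let $S_0=\{\chi:p_w(\chi)>Mp_{w'}(\phi)\}$. This is an initial segment for $w$, and its elements come before $\phi$ in the order of $w'$. So $\phi\notin S_0$ and $\phi_{S_0}=\phi'_{S_0}$.

Apply \eqref{eq:chain} for $w$ to both $\phi$ and $\phi'$, subtract, and multiply by $\lambda^{h(\phi)}$. The left side becomes $f^{w'}(\phi)$. On the right, the term $\chi=\phi$ occurs exactly when $\phi\in\operatorname{supp}w$, and contributes $f^w(\phi)$. The other terms lie on two chains strictly below $\phi$. Each of them has $\chi\notin S_0$, so its absolute value is at most
\[
\lambda^{h(\phi)-h(\chi)}w(\chi)\le Mw'(\phi)(\lambda/\kappa)^{h(\phi)-h(\chi)}.
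\]
Summing over the two chains gives the result.
\end{proof}

For $f\in V(\PP)$, define
\[
[f]=\inf\{\Lambda(w):w\text{ an ordered weight},\ f\in V(\operatorname{supp}w),\ |f^w|\le w\}.
\]
This is finite and homogeneous. A weight with one-point support is closed, so $[x_\phi]=O(\lambda^{h(\phi)})$. By \eqref{eq:chain} with $S_0=\emptyset$, we have $|f(\psi)|=O(\lambda^{-h(\psi)}[f])$.

\begin{lemma}\label{lem:model}
There is a constant $K_1$ such that, for every $n$ and $\sigma\in(0,1)$, the following holds once $\lambda$ is small enough in terms of $n$, $\sigma$ and the constants. If $[f_i]\le1$ for $1\le i\le n$, there are finitely supported functions $u_i$ on $\PP$ with $\Lambda(u_i)\le[f_i]+\sigma$ and
\[
\Big[\sum t_if_i\Big]\le K_1\Lambda\Big(\sum t_iu_i\Big)+\sigma\qquad\text{whenever all }|t_i|\le1 .
\]
\end{lemma}

\begin{proof}
Let $K$ be as in Theorem \ref{thm:lattice}. Choose ordered weights $w_i$ with $|f_i^{w_i}|\le w_i$ and $\Lambda(w_i)\le[f_i]+\sigma/2$. Let $w$ be the closed majorant of $\max_iw_i$, with any admissible order. Then $\Lambda(w)\le2Kn$. Put $u_i=f_i^w$. By Lemma \ref{lem:compare}, $|u_i|\le w_i+\eta w$. For small $\eta$ this gives $\Lambda(u_i)\le[f_i]+\sigma$ and $|u_i|\le2w$.

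Let $f=\sum t_if_i$ and $u=f^w=\sum t_iu_i$, so that $|u|\le2nw$. Put $\xi=\sigma/(4K^2n)$, and let $w'$ be the closed majorant of $|u|+\xi w$. Apply Lemma \ref{lem:compare} to $2nw\le(2n/\xi)w'$. It gives
\[
|f^{w'}|\le|u|+\eta(2n/\xi)w'\le2w'
\]
for small $\eta$. Hence $[f]\le2\Lambda(w')\le2K\Lambda(u)+\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
We first show that $[\cdot]$ is equivalent to a norm, following an argument of Kalton \cite{Ka78}. By Lemma \ref{lem:model} with $n=2$, it is a quasi-norm with a bounded constant. Since $\Lambda$ has type $2$, the same lemma gives a constant $n_0\ge 2$ such that, for small $\lambda$, any $n_0$ vectors with $[f_i]\le1$ admit signs with $[\sum\pm f_i]\le n_0^{3/4}$. Iterating in blocks, any $M$ such vectors admit signs with $[\sum\pm f_i]\le(n_0M)^{3/4}$.

We may assume that at most half of these signs are negative. The sum $\sum f_i$ equals the signed sum plus twice the sum of the vectors with negative sign. Repeating this gives
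\[
\sum_{i=1}^Mf_i=\sum_{0\le j\le\log_2M}v_j,\qquad[v_j]\le2^j(n_0M2^{-j})^{3/4}=n_0^{3/4}M(2^j/M)^{1/4}.
\]
By (B5), $[\sum f_i]\le K_2M$ for a constant $K_2$. Splitting arbitrary vectors into small equal pieces yields $[\sum f_i]\le K_2\sum[f_i]$. Therefore
\[
\|f\|=\inf\Big\{\sum[f_i]:f=\sum f_i\Big\}
\]
is a norm with $\|f\|\le[f]\le K_2\|f\|$. The constant $K_2$ is the same for all small $\lambda$. The norm is preserved by isomorphisms and satisfies the two stated estimates.

It remains to prove \eqref{eq:mart}. Let $f:\{\pm1\}^n\to V(\PP)$, normalized so that the largest value of $[f]$ is $1$. Apply Lemma \ref{lem:model} to its $2^n$ values, obtaining a $\Lambda$-valued function $u$. Each value of $D_jf$ is a combination of values of $f$ with coefficients in $[-1,1]$. So by (B2),
\[
\sum_j\E\|D_jf\|^q\le(2K_1)^q\,C_q\,\E([f]+\sigma)^q+n(2\sigma)^q .
\]
Since $\E[f]^q\ge2^{-n}$, for small $\sigma$ the right side is at most $K_3\E\|f\|^q$. Here $K_3$ is a constant that does not depend on $n$. Choose $n\ge8^qK_3$, then $\sigma$, and finally $\lambda$.
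\end{proof}

\subsection{A cocycle from a random metric}

From now on, $X$ is a $\delta$-hyperbolic Cayley graph of a finitely generated group $\Gamma$, with $(C,Q,N)$-hulls. Loops and multiple edges are allowed. Constants now depend only on $\delta$, $C$ and $Q$, and $N$ is again large.

Give the edges independent lengths, uniformly distributed in $\{Q,Q+1\}$. Let $d_\omega$ be the resulting metric. For vertices $x,y$ and an oriented edge $\zeta$ from $z$ to $z'$, put
\begin{gather*}
D_\omega(x,y;\zeta)=d_\omega(x,z')-d_\omega(x,z)-d_\omega(y,z')+d_\omega(y,z),\\
b(x,y)(\zeta)=\E D_\omega(x,y;\zeta).
\end{gather*}
Then $b$ is $\Gamma$-equivariant, and $b(x,y)+b(y,w)=b(x,w)$. Every $\omega$-geodesic is a $2$-quasi-geodesic of $X$. By the Morse lemma, it stays within a bounded Hausdorff distance of any geodesic of $X$ whose endpoints are within $1$ of its own.

\begin{lemma}\label{lem:decay}
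There is a constant $\alpha>0$ such that, for adjacent $x$ and $y$,
\[
\mathbf P\big(D_\omega(x,y;\zeta)\ne0\big)=O\big(e^{-\alpha d(x,z)}\big).
\]
\end{lemma}

\begin{proof}
Consider the $\omega$-geodesics from $\{x,y\}$ to $\{z,z'\}$. If they all pass through a common vertex, then $D_\omega=0$.

Let $[p,p']$ be a segment of a geodesic $[x,z]$ of $X$, of large constant even length $L$. Our hulls contain the $\omega$-geodesics for all $\omega$ simultaneously, so the proof of Lemma \ref{lem:cut} applies to all these paths at once. It gives bounded sets $W\subseteq B(p,\rho)$ and $W'\subseteq B(p',\rho)$ that meet each of the paths under consideration, for every $\omega$. The constant $\rho$ does not depend on $L$. Let $Y$ be a hull of the union of $[p,p']$ with geodesics joining $W$ to $p$ and $W'$ to $p'$.

The subgraph $Y$ has boundedly many edges. So, with probability bounded below, the edges of $[p,p']$ have length $Q$ and all other edges of $Y$ have length $Q+1$. Assume this happens, and let $\gamma$ be an $\omega$-geodesic from $W$ to $W'$. It lies in $Y$, has at least $L-2\rho$ edges, and has length at most $QL+2(Q+1)\rho$. So at most $(4Q+2)\rho$ of its edges lie outside $[p,p']$.

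For large $L$, the path $\gamma$ therefore meets $[p,p']$ on both sides of its midpoint. Between two such meetings it follows $[p,p']$, since every other path in $Y$ is longer. So $\gamma$ passes through the midpoint, and $D_\omega=0$.

The subgraphs $Y$ are connected and of bounded size. Segments at a large constant distance from each other thus give independent events, and the number of such segments grows linearly with $d(x,z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Let $X_\omega$ be obtained by subdividing each edge of $X$ into unit edges according to its length. These graphs are hyperbolic and have linear hulls, with constants that do not depend on $\omega$. We apply Theorem \ref{thm:factor} to them with $r_*=6(Q+1)$, and denote the norms by $\|\cdot\|_\omega$. Let $\mathcal Z_X$ be the set of oriented edges of $X$.

\emph{Step 1: a super-reflexive space of functions.} Take adjacent vertices $x,y$ of $X$, and integers $a,a',b,b'$ with $|a-b|,|a'-b'|\le r_*$. These data define an element of the set $\PP$ of $X_\omega$:
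\[
\phi=\Big(\max\{d_\omega(x,\cdot)-a,\,d_\omega(y,\cdot)-a'\},\ \max\{d_\omega(x,\cdot)-b,\,d_\omega(y,\cdot)-b'\}\Big).
\]
For $\zeta\in\mathcal Z_X$ from $z$ to $z'$, put $\psi_\zeta=(d_\omega(z,\cdot),d_\omega(z',\cdot))$. Then $h(\psi_\zeta)=O(1)$, and
\begin{equation}\label{eq:four}
x_\phi(\psi_\zeta)=\one\big[d_\omega(x,z)\le a,\ d_\omega(y,z)\le a',\ d_\omega(x,z')\le b,\ d_\omega(y,z')\le b'\big].
\end{equation}
Let $\mathcal V$ be the vector space with basis the tuples $(x,y,a,a',b,b')$. Each $f\in\mathcal V$ defines a combination $f_\omega$ of the functions $x_\phi$. Give $\mathcal V$ the seminorm $(\E\|f_\omega\|_\omega^q)^{1/q}$.

The integrand is Borel. Indeed, elements of $\PP$ are described by countably many formal expressions, and their order relations, heights and witnesses are Borel functions of $\omega$. The suprema defining $\Lambda$ may be restricted to finitely supported laws with rational probabilities, by lower semicontinuity. The infima defining $[\cdot]$ and $\|\cdot\|_\omega$ run over countably many finite combinatorial types. For each type the real parameters obey constraints independent of $\omega$, and by continuity of $\Lambda$ a fixed countable dense set of them suffices.

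The seminorm is $\Gamma$-invariant and satisfies \eqref{eq:mart}. The map sending $f$ to the function $\zeta\mapsto\E f_\omega(\psi_\zeta)$ is equivariant. By Theorem \ref{thm:factor} its norm into $\ell^\infty(\mathcal Z_X)$ is bounded, and by \eqref{eq:four} its values are finitely supported. Extend it to the completion of $\mathcal V$, and let $\B_X\subseteq c_0(\mathcal Z_X)$ be its image with the quotient norm. Then $\B_X$ satisfies \eqref{eq:mart}, and $\Gamma$ acts on it isometrically by translations.

\emph{Step 2: splitting the cocycle.} For adjacent $x,y$ and an integer $R\ge0$, put
\[
b_R(x,y)(\zeta)=\E\big(D_\omega(x,y;\zeta)\,\one[d_\omega(x,z)=R]\big),
\]
so that $b(x,y)=\sum_Rb_R(x,y)$ pointwise. On the event $d_\omega(x,z)=R$, all four distances in $D_\omega$ are within $2(Q+1)$ of $R$. By inclusion and exclusion, the integrand is a combination of $O(1)$ functions \eqref{eq:four}. Its coefficients are bounded and deterministic, and each $\phi$ that occurs has $h(\phi)\ge-R-O(1)$. Theorem \ref{thm:factor} and Lemma \ref{lem:decay} give
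\begin{equation}\label{eq:twobounds}
\|b_R(x,y)\|_{\B_X}=O(\lambda^{-R}),\qquad\|b_R(x,y)\|_\infty=O\big(e^{-\alpha R/(Q+1)}\big).
\end{equation}

\emph{Step 3: one space for all groups.} Let $\mathcal Z$ be the disjoint union of the sets $\mathcal Z_X$ over all isomorphism classes of Cayley graphs that satisfy the hypotheses. Let $\B_1\subseteq c_0(\mathcal Z)$ be the $\ell^q$-sum of the spaces $\B_X$. It satisfies \eqref{eq:mart}, so it is super-reflexive by (B1). Choose $\theta\in(0,1)$ with
\[
\lambda^{-\theta}e^{-(1-\theta)\alpha/(Q+1)}<1 ,
\]
and let $\B=(c_0(\mathcal Z),\B_1)_{\theta,2}$. This space is super-reflexive by (B3), and embeds continuously in $c_0(\mathcal Z)$.

Each $\Gamma$ acts isometrically on $\B$ by permuting its own set $\mathcal Z_X$ and fixing the rest of $\mathcal Z$. By \eqref{eq:twobounds} and the interpolation inequality, $\sum_Rb_R(x,y)$ converges in $\B$. Hence $g\mapsto b(1,g)$ is a cocycle with values in $\B$. By (B4) we may renorm $\B$ to be uniformly convex and uniformly smooth while keeping all these actions isometric.

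\emph{Step 4: properness.} Suppose that $g_i\to\infty$ while $b(1,g_i)$ stays bounded in $\B$. Pass to a subsequence along which $b(1,g_i)$ converges weakly, hence pointwise, to some $b_\infty\in\B\subseteq c_0(\mathcal Z)$. We may also assume that geodesics $[1,g_i]$ converge to a ray with vertices $1=z_0,z_1,\dots$ and edges $\zeta_1,\zeta_2,\dots$.

Fix $t$. For large $i$, the vertex $z_t$ is at bounded distance from every $\omega$-geodesic from $1$ to $g_i$. Therefore
\[
\sum_{s=1}^tb(1,g_i)(\zeta_s)=\E\big(d_\omega(1,z_t)+d_\omega(1,g_i)-d_\omega(z_t,g_i)\big)\ge2Qt-O(1).
\]
The same bound holds for $b_\infty$ and all $t$, which contradicts $b_\infty\in c_0(\mathcal Z)$. So the action is proper. \qed

\section{Application to random groups}\label{sec:random}

Only one property of random presentations is needed.

\begin{definition}
A finite presentation with cyclically reduced relators of length $l$ is \emph{$(\theta,t_0)$-sparse} if, for every $t\le t_0$, any $t$ distinct relators together involve at least $\theta t$ generators.
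\end{definition}

\begin{lemma}\label{lem:sparse}
For every $t_0$, a random presentation in $\mathcal D(k,l,d)$ is a.a.s.\ $((1-d)l,t_0)$-sparse.
\end{lemma}

\begin{proof}
Fix $t\le t_0$ and an integer $s<(1-d)lt$. There are at most $k^s(2s)^{lt}$ sets of $t$ words of length $l$ that involve exactly $s$ generators. Each of them consists of relators with probability $O(k^{-(1-d)lt})$, where the constant depends only on $l$ and $t$. So the expected number of such sets tends to $0$. There are only finitely many pairs $(s,t)$.
\end{proof}

\begin{lemma}\label{lem:edges}
Consider a $(\theta,t_0)$-sparse presentation and $t\le t_0$. Any $t$ distinct $2$-cells of the Cayley complex contain at least $\theta t$ edges in total. The same holds for the faces of a reduced van Kampen diagram with $t$ faces.
\end{lemma}

\begin{proof}
Let $t_\varrho$ be the number of cells with relator $\varrho$. If a generator $s$ occurs in $\varrho$, fix one occurrence. Distinct cells with relator $\varrho$ have distinct edges at this position. In the Cayley complex this holds because the group acts freely on edges, and in a diagram because it is reduced. So at least $\max_{\varrho\ni s}t_\varrho$ edges are labelled $s$. Applying sparsity to the sets $\{\varrho:t_\varrho\ge i\}$ gives
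\[
\sum_s\max_{\varrho\ni s}t_\varrho\ge\sum_{i\ge1}\theta\,|\{\varrho:t_\varrho\ge i\}|=\theta t .\qedhere
\]
\end{proof}

The hulls in the next proof are a version of Hrushovski's self-sufficient closure \cite{Hr}. They are also related to the tiles of Mackay and Przytycki \cite{MP}.

\begin{proposition}\label{prop:hulls}
Let $\theta>l/2$. There are $\delta,C,Q$, depending only on $l$ and $\theta$, with the following property. For every $N$ there is $t_0$ such that the Cayley graph of every $(\theta,t_0)$-sparse presentation is $\delta$-hyperbolic and has $(C,Q,N)$-hulls.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:edges}, every reduced diagram $D$ with at most $t_0$ faces satisfies $|\partial D|\ge(2\theta-l)|D|$. We use Gromov's local-to-global theorem for isoperimetric inequalities (see \cite{Pap,Oll}). It gives a constant $A$, depending only on $l$ and $\theta$, such that for large $t_0$ every loop of length $n$ has area at most $An$. The Cayley graph is therefore $\delta$-hyperbolic, with $\delta$ depending only on $l$ and $A$ \cite[III.H.2]{BH}.

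Choose $Q\ge3$ with $\theta':=(1+1/Q)\,l/2<\theta$, and an integer $C\ge\theta/(\theta-\theta')$. Let $Y$ be a connected subgraph with at most $CN$ edges. Call an edge \emph{new} if it is not in $Y$, and \emph{old} otherwise. Suppose that, for some $\omega$, an $\omega$-geodesic $\gamma$ between two vertices of $Y$ contains a new edge. We claim that there is a nonempty set $F$ of at most $3ACN$ cells such that
\begin{equation}\label{eq:cells}
\text{every cell of $F$ has a new edge, and $F$ has at most $\theta'|F|$ new edges.}
\end{equation}

Close $\gamma$ up by a simple path in $Y$. The resulting loop has at most $3CN$ edges, so it bounds an integral $2$-chain supported on at most $3ACN$ cells. Let $c$ be the restriction of this chain to the cells that have a new edge. Then $c\ne0$, and $\gamma-\partial c$ is an integral $1$-chain in $Y$ with the same boundary as $\gamma$.

For an edge $e$, let $\Sigma(e)$ be the sum of $|c(f)|$ over all occurrences of $e$ in the boundaries of cells $f$. Let $\Sigma_{\rm old}$ and $\Sigma_{\rm new}$ be the sums of $\Sigma(e)$ over old and new edges, so that $\Sigma_{\rm old}+\Sigma_{\rm new}=l\|c\|_1$. Let $n_\gamma$ be the number of new edges of $\gamma$.

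Since $\gamma$ is an $\omega$-geodesic, its length is at most the $\omega$-weighted $\ell^1$-norm of $\gamma-\partial c$. Cancelling the old edges of $\gamma$ gives $Qn_\gamma\le(Q+1)\Sigma_{\rm old}$. For every edge $e$ we have
\[
2\max_{f\ni e}|c(f)|\le\Sigma(e)+|\partial c(e)| ,
\]
and $\partial c$ agrees with $\gamma$ on new edges. Hence
\[
\sum_{e\text{ new}}\max_{f\ni e}|c(f)|\le\tfrac12(\Sigma_{\rm new}+n_\gamma)\le\theta'\|c\|_1 .
\]
Both sides are sums over the level sets $\{f:|c(f)|\ge i\}$, $i\ge1$. So some nonempty level set satisfies \eqref{eq:cells}, which proves the claim.

Take $F$ minimal under inclusion among the nonempty sets satisfying \eqref{eq:cells}. Then the union of the boundaries of its cells is connected. If $t_0\ge3ACN$, Lemma \ref{lem:edges} shows that this union has more than $\theta'|F|$ edges, so one of them is old. Thus adding it to $Y$ gives a connected graph.

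Now start from a connected subgraph with $n\le N$ edges, and repeat this operation as long as possible. Take $t_0\ge N/(\theta-\theta')+3ACN$. After $t$ cells have been added in total, the graph has at most $n+\theta't$ edges. By Lemma \ref{lem:edges} it has at least $\theta t$ edges, provided $t\le t_0$. By induction on the steps, $t\le n/(\theta-\theta')$ throughout, and the graph never has more than $Cn$ edges. So the process stops, and the final graph is the required hull.
\end{proof}

\begin{theorem}\label{thm:sparse}
For every $l$ and $\theta>l/2$ there are $t_0$ and a uniformly convex, uniformly smooth Banach space on which every group with a $(\theta,t_0)$-sparse presentation, with relators of length $l$, acts properly by affine isometries.
\end{theorem}

\begin{proof}
Take $\delta,C,Q$ from Proposition \ref{prop:hulls}. Then take $N$ and $\B$ from Theorem \ref{thm:criterion}, and finally $t_0$ from Proposition \ref{prop:hulls}.
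\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random} and Corollary \ref{cor:main}]
Since $d<\frac12$, we have $(1-d)l>l/2$. So Theorem \ref{thm:random} follows from Lemma \ref{lem:sparse} and Theorem \ref{thm:sparse}. The first assertion of the corollary is the theorem of \cite{LS}. The second holds because a proper isometric action of an infinite group has no fixed point.
\end{proof}

\begin{remark}\label{rem:binomial}
The proof of Lemma \ref{lem:sparse} also covers the binomial models, in which each word is chosen independently with probability $O(k^{-(1-d)l})$. This includes the positive triangular model of \cite{Opp}. In the binomial triangular model at density $\frac13<d<\frac12$, the groups are a.a.s.\ infinite, and the second eigenvalue of the random walk on the link tends to $0$ \cite{ALS,LS}. Theorem \ref{thm:sparse} therefore gives one uniformly convex space $\B$ such that no bound on this eigenvalue, however small, implies property $(F\B)$.
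\end{remark}

\end{document}
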